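# A short proof of periodic homogenisation for gPAM, Φ⁴₃ and KPZ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xu studied the two-dimensional generalised parabolic Anderson model, the dynamical $\Phi^4_3$ model and the KPZ equation with periodically oscillating coefficients. They proved that solutions and fluxes converge, with a rate, whenever the enhanced noises converge. We give a short proof of all three results. Changes of unknown and a div–curl lemma keep the analysis in ordinary Hölder spaces with exponents between $-1$ and $1$, where classical heat kernel bounds suffice.

## 1. Introduction

### Previous work and what is new

Solutions of $\partial_tu=\operatorname{div}(A(x/\varepsilon)\nabla u)+f$ are no better than Lipschitz uniformly in $\varepsilon$. The usual theories of our three equations need expansions of order above one. Three ways around this are known.

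- Chen, Fehrman and Xu [CFX] treat gPAM without the gradient nonlinearity, using a refined paracontrolled ansatz and integration by parts.
- Hairer and Singh [HS] treat gPAM and $\Phi^4_3$ by building two-scale expansions into a regularity structure. They allow time-dependent, non-symmetric coefficients and also prove stochastic estimates. We do not address these extensions.
- Chen and Xu [CX] treat all three equations for symmetric Hölder coefficients, taking convergence of the enhanced noise as an input. They develop a paracontrolled calculus on operator-dependent Besov spaces, and then a convergence theory for each of its operations.

We reprove the main theorems of [CX]. What is new is the proof.

For gPAM and $\Phi^4_3$, an explicit change of unknown removes the terms of regularity below $-1$. The remaining singular drift is handled by a div–curl lemma, and the solution needs no ansatz. For KPZ, one first-order expansion of the flux suffices. There are no operator-dependent spaces and no commutators between paraproducts and the heat flow. Rates follow from uniform bounds by interpolation. Spectral blocks appear only because the hypotheses of [CX] are phrased with them, and they never act on the unknown. No result of [CX], [CFX] or [HS] is used.

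The changes of unknown adapt ideas of Doss and Sussmann [D, S], Hairer and Labbé [HL], and Jagannath and Perkowski [JP]. The div–curl principle is due to Murat and Tartar [M]. The KPZ expansion follows Gubinelli [G] and Otto and Weber [OW]. The two-scale splitting of the gradient also appears in the three works above.

### Setting

Let $A$ be symmetric, uniformly elliptic, $1$-periodic and $\alpha_A$-Hölder. Let $\chi$ be its corrector and $\bar A=\int A(\mathrm{Id}+\nabla\chi)$. For $\varepsilon=1/n$ put $a=A(\cdot/\varepsilon)$ and $\Phi=(\mathrm{Id}+\nabla\chi)(\cdot/\varepsilon)$. For $\varepsilon=0$ put $a=\bar A$ and $\Phi=\mathrm{Id}$. On $\mathbb T^d$ write
$$L=\operatorname{div}a\nabla,\qquad H=\partial_t-L,\qquad P_t=e^{tL},\qquad \Gamma(f,h)=a\nabla f\cdot\nabla h .$$

The usual Hölder–Besov space on $\mathbb T^d$ is $C^\alpha$, with norm $\|\cdot\|_\alpha$. Bounded and Hölder paths on $[0,T]$ form $L^\infty C^\alpha$ and $C_t^\nu C^\alpha$. The space $C_t^{-\kappa}C^\alpha$ consists of time derivatives of elements of $C_t^{1-\kappa}C^\alpha$. For $0<\alpha<1$, $\mathcal C^\alpha$ is the parabolic Hölder space.

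Fix a smooth even $\varrho$ supported in $(-1,1)$ and equal to $1$ on $[-\frac34,\frac34]$. Put $S_j=\varrho(2^{1-j}\sqrt{-L})$ for $j\ge1$ and $S_j=0$ otherwise. Set
$$\Delta_j=S_{j+2}-S_{j+1}\quad(j\ge-1),\qquad f\circ h=\sum_{|i-j|\le1}\Delta_if\,\Delta_jh .$$

Fix $0<\eta<10^{-3}$ and $0<\kappa<\eta/1000$. For each equation we list the solution exponent $s$ and the enhanced noise $\Upsilon$ with its norms. The counterterms $c_i,\tilde c$ are functions of $x$.

**(PAM)** Here $d=2$, $s=1-\eta$, and
$$Hu=F_\varepsilon\nabla u\cdot\nabla u-c_2g(u)^2+g(u)\big(\xi-c_1g'(u)\big).$$
The function $g$ is smooth with bounded derivatives. The matrix $F$ is bounded, symmetric and periodic, $F_\varepsilon=F(\cdot/\varepsilon)$, and $F_0=\int(\mathrm{Id}+\nabla\chi)^{\mathsf T}F(\mathrm{Id}+\nabla\chi)$. Write $\xi=m-LX$ with $m$ constant and $\int X=0$. Then $\Upsilon$ consists of $m$, of $X\in C^{1-\kappa}$, and of
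$$X\circ\xi-c_1,\quad F_\varepsilon\nabla X\cdot\nabla X-c_2,\quad \Phi^{\mathsf T}F_\varepsilon\nabla X,\quad \varepsilon^{2\kappa}F_\varepsilon\nabla X\ \in C^{-\kappa}.$$

**(Φ⁴)** Here $d=3$, $s=-\frac12-\eta$, and
$$(H+1)u=-u^3+\xi+(3c_1-9c_2)u .$$
Let $(H+1)X=\xi$, $X_2=X^2-c_1$, $(H+1)Y=X_2$ and $(H+1)W=X^3-3c_1X$. Write $X_2=m(t)+LM$ with $\int M\,dx=0$. Then $\Upsilon$ consists of
$$m\in L^\infty,\quad M\in L^\infty C^{1-\kappa},\quad Y(0)\in C^{1-\kappa},\quad W\in L^\infty C^{\frac12-\kappa}\cap C_t^{\eta/2}C^\eta,$$
$$W\circ X,\ \ Y\circ X_2-c_2\in L^\infty C^{-\kappa},\qquad X,\ \ W\circ X_2-3c_2X\in L^\infty C^{-\frac12-\kappa}.$$

**(KPZ)** Here $d=1$, $s=\frac12-\eta$, $D=a\partial_x$, and
$$Hu=\mu(Du)^2+\xi-c_1-4c_2-c_3-4\tilde c\,Du .$$
For a bounded periodic coupling $b$, we take $\mu=b(\cdot/\varepsilon)/a^2$ if $\varepsilon>0$ and $\mu=\int b/A^2$ if $\varepsilon=0$. Let
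$$HX_1=\xi,\quad B=\mu DX_1,\quad HX_2=B\,DX_1-c_1,\quad HX_3=B\,DX_2-2\tilde c\,DX_1,\quad HY=B,$$
and put $K=DY$, $Z=DX_3$. Then $\Upsilon$ consists of
$$B\in C_t^{-\kappa}C^{-\frac12-\kappa},\qquad K\in C_t^{2\kappa}C^{\frac12-5\kappa},\qquad Z\in C_t^{2\eta}C^{\frac12-5\eta},$$
$$K\circ B-\tilde c,\ \ Z\circ B-\tilde c\,DX_2-c_2\in C_t^{-\kappa}C^{-\kappa},$$
$$\mu DX_2,\ \ \mu(DX_2)^2-c_3\in L^\infty C^{-\kappa},\qquad X_1+X_2+2\textstyle\int X_3\,dx\in L^\infty C^{\frac12-\kappa}.$$

Call the data *regular* if the counterterms are bounded and, respectively:

- $\xi$ is bounded;
- $X,Y,W$ are continuous and solve their equations on $[-1,T]$;
- $X_1,X_2,X_3,Y$ are continuous with bounded space derivatives.

Mollified noise gives regular data. For such data $u$, $u-X$ or $u-X_1$ solves an ordinary semilinear equation with bounded coefficients. "Solution" means its mild solution. It is unique in the class where $t^{1/4+\eta}u$ is bounded for (Φ⁴), and where $u$ and $t^{1/4+\eta}\nabla u$ are bounded for the other two equations.

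Define a flux $J$ and a distance $\mathsf d'$ as follows. Subscripts indicate the value of $\varepsilon$.

| | $J$ | $\mathsf d'$ |
|---|---|---|
| (PAM) | $a\nabla u$ | $\lVert a\nabla X_\varepsilon-\bar A\nabla X_0\rVert_{-\eta}$ |
| (Φ⁴) | $a\nabla(u-X+W)$ | $\lVert a\nabla Y_\varepsilon-\bar A\nabla Y_0\rVert_{L^\infty C^{-\kappa}}$ |
| (KPZ) | $D(u-X_1-X_2)$ | $0$ |

**Theorem 1.** *Fix one of the equations, $T,R>0$ and $s'>s$. For (PAM) assume $4\kappa\le\alpha_A$. There are $\theta,c,C>0$ with the following property. Let $u_\varepsilon,u_0$ be the solutions with regular data $\Upsilon_\varepsilon,\Upsilon_0$. Suppose that $u_0$ exists on $[0,T]$, that*
$$\|\Upsilon_0\|+\|u_0(0)\|_{s'}+\|u_0\|_{L^\infty C^s}\le R,$$
*and that*
$$\mathsf d:=\varepsilon^\theta+\|u_\varepsilon(0)-u_0(0)\|_s+\|\Upsilon_\varepsilon-\Upsilon_0\|\le c .$$
*Then $u_\varepsilon$ exists on $[0,T]$, and*
$$\|u_\varepsilon-u_0\|_{L^\infty C^s}\le C\mathsf d,\qquad \sup_{0<t\le T}t^{\frac{1-s+\eta}2}\|J_\varepsilon(t)-J_0(t)\|_{-\eta}\le C(\mathsf d+\mathsf d').$$
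*For (PAM) the first bound also holds in $\mathcal C^s$.*

### Relation to the statements in [CX]

The standard constant-coefficient enhanced noise is a limit of regular data. Before blow-up, the standard solution is the limit of the corresponding solutions. There is no blow-up for (Φ⁴) [MW] or (KPZ) [GP]. Our constants depend on the data only through $R$, so Theorem 1 passes to this limit.

Taking $\Upsilon_\varepsilon=\Upsilon_\varepsilon^{(\delta)}$ gives Theorems 5.2, 6.2 and 7.2 of [CX], which are the precise forms of their Theorems 1.2–1.4. The terms subtracted in $J$, and those in $\mathsf d'$, are the flux data whose convergence is an input there. Three points of formulation deserve mention.

1. **The time weight in the flux bound cannot be dropped.** A weight with a larger exponent appears in [CX, Theorems 5.7 and 7.2], but none is printed in their Theorems 5.2 and 6.2. For (PAM) with $g=F=0$ and fixed smooth $u(0)$, the flux at $t=0^+$ tends to $(\int A)\nabla u(0)$ rather than $\bar A\nabla u(0)$. For (Φ⁴), take zero noise and $u_\varepsilon(0)=\psi(\cdot/\varepsilon)$ with $\int\psi=0\ne\int A\nabla\psi$. The mean flux is then of order $\varepsilon^{-1}$ for a time of order $\varepsilon^2$.

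2. **We list the inputs that [CX] use tacitly.** These are $Y(0)$ in (Φ⁴) and, for the flux bound, the last KPZ datum. Both enter their fixed point problems. Their Lemma 6.10 likewise needs the free parameter $\kappa$ to be small compared with $\alpha_A$.

3. **The estimate is for small $\mathsf d$,** as in the continuation argument of [CX]. We do not track how $C$ grows with $R$.

## 2. Spaces and products

We work on a time interval $(0,\tau]$ with $\tau\le T$. Implicit constants never depend on $\varepsilon$ or $\tau$.

Let $\mathsf Z_\varepsilon(\mathsf x)$ be a quantity whose inputs and values lie in normed spaces independent of $\varepsilon$. The set of admissible inputs may depend on $\varepsilon$. Call $\mathsf Z$ **stable** if, for some $\theta>0$ and on bounded sets of inputs,
$$\|\mathsf Z_\varepsilon(\mathsf x)\|\lesssim1,\qquad \|\mathsf Z_\varepsilon(\mathsf x)-\mathsf Z_{\varepsilon'}(\mathsf x')\|\lesssim|\varepsilon-\varepsilon'|^\theta+\|\mathsf x-\mathsf x'\|\quad\text{for }\varepsilon'\in\{0,\varepsilon\}.$$

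Compositions of stable maps are stable. A multilinear map is stable if it is uniformly bounded and converges in operator norm at rate $\varepsilon^\theta$. By interpolation, convergence in a weaker norm suffices, at the cost of an arbitrarily small loss in the exponents.

For bounded periodic $b$ and $\nu>0$,
$$\|b(\cdot/\varepsilon)-\textstyle\int b\|_{-\nu}\lesssim\varepsilon^\nu, \tag{2.1}$$
because this function has no frequencies below $1/\varepsilon$.

For $z=(t,x)$ put $r=r_z=\sqrt t/2$ and $Q(z,\lambda)=(t-\lambda^2,t)\times\{|y-x|<\lambda\}$. A *test function at $(z,\lambda)$* is supported in $Q(z,\lambda)$ and satisfies $|\nabla^i\partial_t^n\varphi|\le\lambda^{-d-2-i-2n}$ for $i,n\in\{0,1\}$. Let $|f|_{z,\lambda}$ be the supremum of $|f(\varphi)|$ over these. Spatial test functions at $(x,\lambda)$ are defined analogously.

The norm of $\mathcal C^{\alpha,\rho}$ is the best constant in the following bounds, over all $\lambda\le r$ and $z'\in\bar Q(z,\lambda)$:
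$$|f|_{z,\lambda}\lesssim r^\rho(\lambda/r)^\alpha\qquad(-1<\alpha<0),$$
$$|f(z)|\lesssim r^\rho,\quad|f(z')-f(z)|\lesssim r^\rho(\lambda/r)^\alpha\qquad(0<\alpha\le1).$$
Lowering $\rho$ to $\rho'$ gains a factor $\tau^{(\rho-\rho')/2}$.

For $\alpha<0$ put $\mathcal C^\alpha=\mathcal C^{\alpha,\alpha}$. Then $L^\infty C^\alpha\subset\mathcal C^\alpha$ and $C_t^{-\kappa}C^\alpha\subset\mathcal C^{\alpha-2\kappa}$. As usual, bounding more derivatives of the test functions gives an equivalent norm [CZ, §12].

**Lemma 2.** *Let $f$ have norm one in $\mathcal C^{\alpha,\rho}$, with $-1<\alpha<0$ and $\rho>-2$. Let $\varphi$ be a test function at $(z,\lambda)$ with $\lambda\le6r$, and suppose $|\varphi|\le\delta\lambda^{-d-2}$ with $\delta\le1$. Then*
$$|f(\varphi1_{t>0})|\lesssim\delta^{1+\alpha}r^\rho(\lambda/r)^\alpha .$$

*Proof.* Take a partition of unity on $\{t>0\}$ whose piece near $z'$ has parabolic size $\ell(z')\simeq\min(\delta\lambda,r_{z'})$. The left side is defined by summing over the pieces. Each piece of $\varphi$ is $O(\delta(\ell/\lambda)^{d+2})$ times a test function at scale $\ell$. The sum is therefore at most a constant times
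$$\delta\lambda^{-d-2}\int_{Q(z,2\lambda)\cap\{t>0\}}r_{z'}^{\rho-\alpha}\,\ell(z')^\alpha\,dz' .$$
Now use $\ell^\alpha\lesssim(\delta\lambda)^\alpha+r_{z'}^\alpha$ and $\rho>-2$. ∎

The same argument in space alone gives the factor $\delta^{1+\alpha}$ for $f\in C^\alpha$.

The next lemma is an elementary case of Hairer's reconstruction theorem [H]. The proof follows [FH, CZ].

**Lemma 3.** *Let $-1<\beta<0<\gamma$. Suppose a measurable family of distributions $\Lambda_z$ satisfies*
$$|\Lambda_{z'}-\Lambda_z|_{z',\ell}\le r^\rho(\ell/r)^\beta(\lambda/r)^{\gamma-\beta}\qquad\big(z'\in\bar Q(z,\lambda),\ 2\ell\le\lambda\le r\big).$$
*Then there is a unique distribution $\mathcal R\Lambda$, linear in $\Lambda$, with $|\mathcal R\Lambda-\Lambda_z|_{z,\lambda}\lesssim r^\rho(\lambda/r)^\gamma$ for $\lambda\le r$.*

*Proof.* Let $\phi^n$ be the rescaling to scale $2^{-n}$ of a smooth probability density on $Q(0,\frac1{10})$. Put $\psi^n=\phi^n*\phi^{n+1}*\cdots$. Let $\varphi$ be a test function at $(z,\lambda)$. After rescaling and cutting $\varphi$ into boundedly many pieces, assume $r=1$ and $\lambda\le\frac12$.

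For $2^{-n}\le\lambda$ put $h_n(z')=(\Lambda_{z'}-\Lambda_z)(\psi^n(\cdot-z'))$. On $Q(z,2\lambda)$ we have $|h_n|\lesssim2^{-n\beta}\lambda^{\gamma-\beta}$. Since $\psi^n=\phi^n*\psi^{n+1}$, the function $h_n$ differs by $O(2^{-n\gamma})$ from the $\phi^n$-average of $h_{n+1}$. Moving this average onto $\varphi$ gives
$$\Big|\int\varphi\,(h_n-h_{n+1})\Big|\lesssim2^{-n\gamma}+\frac{2^{-n}}\lambda\,2^{-n\beta}\lambda^{\gamma-\beta}.$$
The sum over $n$ is $O(\lambda^\gamma)$. Hence the functions $z'\mapsto\Lambda_{z'}(\psi^n(\cdot-z'))$ converge to a distribution with the required bound. The difference of two such distributions has mollifications tending to zero, so it vanishes. ∎

Taking $\Lambda_z=f(z)h$ gives Young's product
$$\mathcal C^{\alpha,\rho}\times\mathcal C^{\beta,\rho'}\to\mathcal C^{\beta,\rho+\rho'}\qquad(\beta<0<\alpha+\beta).$$
It is the pointwise product when $h$ is locally bounded. For $f\in\mathcal C^\alpha$ it also gives
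$$|(f-f(z))h|_{z,\lambda}\lesssim\lambda^\alpha r^{\rho'}(\lambda/r)^\beta\|f\|_{\mathcal C^\alpha}\|h\|_{\mathcal C^{\beta,\rho'}}. \tag{2.2}$$

**Lemma 4 (div–curl).** *Let $-1<-\gamma<\alpha\le-\kappa$. For $Y\in\mathcal C^\gamma$ and $V\in\mathcal C^{-\kappa,\rho}$ with $\operatorname{div}V\in\mathcal C^{\alpha,\rho-1}$, the expression*
$$V\cdot\nabla Y:=\operatorname{div}(YV)-Y\operatorname{div}V$$
*is a bounded bilinear map into $\mathcal C^{\gamma-1-\kappa,\rho+\gamma-1}$. It is the pointwise product if $V$ and $\nabla Y$ are locally bounded.*

*Proof.* The expression is unchanged when $Y$ is replaced by $Y-Y(z)$. Test it against a smooth test function at $(z,\lambda)$. By (2.2), the two terms are $O(\lambda^{\gamma-1}r^\rho(\lambda/r)^{-\kappa})$ and $O(\lambda^\gamma r^{\rho-1}(\lambda/r)^\alpha)$. The second bound is at most the first. For the last assertion, mollify $Y$. ∎

Taking time-independent $Y$ and $V$ gives the same lemma in the spaces $C^\alpha$.

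## 3. The linear equation

Let $P_t(x,y)$ be the heat kernel on $\mathbb R^d$. A bar denotes the case $\varepsilon=0$. Write $\mathsf g_t=t^{-d/2}e^{-c|x-y|^2/t}$, for some $c>0$. Our only inputs from homogenisation theory are
$$|\nabla_x^i\nabla_y^k\partial_t^nP_t|\lesssim t^{-\frac{i+k}2-n}\,\mathsf g_t\qquad(i,k\le1), \tag{3.1}$$
$$|P_t-\bar P_t|+\sqrt t\,|\nabla_xP_t-\Phi(x)\nabla_x\bar P_t|\lesssim(\varepsilon/\sqrt t)^{1/2}\,\mathsf g_t . \tag{3.2}$$
Bound (3.2) is a weak form of [GS, Theorems 1.1 and 1.2]. For $n=0$, (3.1) is [GS, (1.6) and Theorem 2.7]. Gaussian bounds pass to time derivatives [O, Chapter 6]. The mixed bounds then follow from $\partial_t^nP_t=P_{t/3}(L^nP_{t/3})P_{t/3}$.

Fix exponents
$$0<|s|<1,\qquad-1+2\kappa<\alpha<0,\qquad\max(-2,s-2)<\rho\le\alpha .$$
Take $v(0)\in C^s$ and $f\in\mathcal C^{\alpha,\rho}$ of norm at most one. Choose a smooth $\zeta$ supported in $(\frac18,1)$ with $\sum_\lambda\zeta(t/\lambda^2)=1$ for $t>0$, where $\lambda$ runs over $2^{\mathbb Z}$. Define
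$$v=P_tv(0)+If,\qquad If=\sum_\lambda v^\lambda,\qquad v^\lambda(t)=\int_0^t\zeta\Big(\frac{t-t'}{\lambda^2}\Big)P_{t-t'}f(t')\,dt'.$$
Let $\bar v$ be built from the same $(v(0),f)$ with $\varepsilon=0$. Put $w=\nabla v-\Phi\nabla\bar v$, and define $w^\lambda$ likewise.

By (3.1), the kernel defining $v^\lambda(z)$ is $\lambda^2$ times a sum of test functions at scale $\lambda$. The coefficients have Gaussian decay in the distance from $x$, measured in units of $\lambda$. By (3.2), the pieces of the difference kernels satisfy Lemma 2 with $\delta=\min(1,\varepsilon/\lambda)^{1/2}$. Writing $\omega_\lambda=r^\rho(\lambda/r)^\alpha1_{\lambda\le6r}$, we obtain
$$|\nabla^i\partial_t^nL^kv^\lambda|\lesssim\lambda^{2-i-2n-2k}\omega_\lambda\qquad(i\le1), \tag{3.3}$$
$$|v^\lambda-\bar v^\lambda|+\lambda|w^\lambda|\lesssim(\varepsilon/\lambda)^\theta\lambda^2\omega_\lambda\qquad\big(0\le2\theta\le1+\min(\alpha,s)\big). \tag{3.4}$$
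For $\bar v^\lambda$, (3.3) holds for all $i$.

The term $P_tv(0)$ obeys the same bounds with $\lambda=r$ and $\omega_\lambda=r^{s-2}$. If $s>0$, one subtracts $v(0,x)$ under the integral, and the undifferentiated case of (3.3) then concerns $P_tv(0)-v(0)$. We include this term in sums over $\lambda$. Summing gives, for $0<\nu<1+\alpha$,
$$|\nabla v|\lesssim r^{s-1},\qquad\|\nabla\bar v(t)\|_\nu\lesssim r^{s-1-\nu},\qquad|v-\bar v|+r|w|\lesssim(\varepsilon/r)^\theta r^s. \tag{3.5}$$

Write $\mathcal V^s=\mathcal C^s$ for $s>0$ and $\mathcal V^s=L^\infty C^s$ for $s<0$.

**Proposition 5.** *As functions of $(v(0),f)$:*

*(a) $If$ is stable in $\mathcal C^\gamma$ for $0<\gamma<\min(1,\rho+2)$. The path $P_tv(0)$ is uniformly bounded in $\mathcal V^s$ and stable in $\mathcal V^{s''}$ for $s''<s$.*

*(b) If $s<0$, then $v$ is stable in $\mathcal C^{3/4,s-\kappa}$.*

*(c) $r^{1-s+\kappa}a\nabla v$ is stable in $L^\infty C^{-\kappa}$. With an additional input $Y\in\mathcal C^\gamma$, where $\gamma+\alpha>\kappa$, the product $\Gamma(Y,v)$ is stable in $\mathcal C^{\gamma-1-\kappa,\,s+\gamma-2-2\kappa}$.*

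*(d) If $d=1$, then $Dv$ is stable in $\mathcal C^{1+\alpha-\kappa,s-1-\kappa}$.*

*Proof.* (a) Since $\omega_\lambda\lesssim\lambda^\rho$, we have $\|v^\lambda\|_{\mathcal C^\gamma}\lesssim\lambda^{\rho+2-\gamma}$. Sum, and interpolate with (3.4).

For $s>0$, boundedness of $P_tv(0)$ follows from the bounds on its derivatives and on $P_tv(0)-v(0)$. For $s<0$, test against $\varphi$ at spatial scale $\ell$. If $\ell\le r$, use $|P_tv(0)|\lesssim r^s$. If $\ell>r$, then $P_t\varphi$ is a summable combination of test functions at scale $\ell$, because
$$\nabla P_t\varphi(x)=\int\nabla_xP_t(x,y)(\varphi(y)-\varphi(x))\,dy .$$
Finally, (3.2) gives $\|(P_t-\bar P_t)h\|_\infty\lesssim\varepsilon^{1/2}\|h\|_{1/2}$. Apply this to the mollification of $v(0)$ at a scale that is a small power of $\varepsilon$, and interpolate. Use boundedness in $\mathcal V^{s''}$ for the remainder.

(b) By (3.3), $v$ is bounded in $\mathcal C^{1,s}$. Interpolate with (3.5).

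(c) We have
$$a\nabla v-\bar A\nabla\bar v=aw+(a\Phi-\bar A)\nabla\bar v .$$
The first claim follows from (2.1) with $\nu=\kappa/2$ and (3.5) with $\nu=\kappa$. In particular $a\nabla v$ is stable in $\mathcal C^{-\kappa,s-1-2\kappa}$.

Integration by parts and (3.3) give $|Lv^\lambda|_{z,\ell}\lesssim\min(1,\lambda/\ell)\omega_\lambda$. Hence $|Lv|_{z,\ell}\lesssim r^{s-2}(\ell/r)^\alpha$. By the first claim, $Lv-\bar L\bar v$ is $O(\varepsilon^\theta r^{s-1-\kappa}\ell^{-1-\kappa})$ against smooth test functions at scale $\ell$. A geometric mean of these bounds shows that $Lv$ is stable in $\mathcal C^{\alpha-\kappa,s-2-2\kappa}$. Apply Lemma 4 with $V=a\nabla v$.

(d) Since $\partial_xD=L$, (3.3) bounds the increments of $Dv^\lambda$ over parabolic distance $\ell$ by a multiple of $\min(\lambda,\ell)\omega_\lambda$. So $Dv$ is bounded in $\mathcal C^{1+\alpha,s-1}$. In one dimension $a\Phi=\bar A$, so $Dv-\bar D\bar v=aw$. Interpolate with (3.5). ∎

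### Reduction of Theorem 1

Assume, as we may, that $s'\le s+\eta/2$. For each equation we shall verify two statements.

**(S1)** There is a change of unknown $u\leftrightarrow v$ which, at each time, is stable in both directions in $C^s$ and in $C^{s'}$.

**(S2)** On any time interval of length $\tau$, shifted to start at $0$, the equation becomes
$$v=P_tv(0)+If,\qquad\mathsf x=\mathcal N(\mathsf x,v(0),\Upsilon),$$
and $\tau^{-\kappa}\mathcal N$ is stable. Here $\mathsf x$ is $f$ or a tuple containing $f$. It ranges over a closed subspace, possibly depending on $\Upsilon$, of a fixed Banach space.

The changes of unknown use the chain rule
$$H\Psi(h)=\sum_i\partial_i\Psi(h)\,Hh_i-\sum_{i,k}\partial_i\partial_k\Psi(h)\,\Gamma(h_i,h_k). \tag{3.6}$$
It holds weakly when $h_i,\nabla h_i,Hh_i$ are locally bounded, as one sees by mollifying in time.

Given (S2), $\mathcal N$ contracts the unit ball once $\tau$ is small in terms of $\|v(0)\|_s+\|\Upsilon\|$. Subtracting two fixed point equations shows that the fixed point is a stable function of $(v(0),\Upsilon)$. So is every quantity in Proposition 5.

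For regular data, all products in $\mathcal N$ will be pointwise products. Thus $f$ is a function with an integrable singularity at $t=0$, and $Hv=f$ weakly. By (3.6), the corresponding $u$ is the mild solution.

By (S1), $v_0(0)$ is bounded in $C^{s'}$. Proposition 5(a) then shows that $v_0$ stays bounded in $C^{s'}$, and that $\|v_\varepsilon-v_0\|_{\mathcal V^s}\lesssim\mathsf d$ on $[0,\tau]$.

Restart at the multiples of $\tau/2$. If $c$ is small, then $\|v_\varepsilon\|_s\le\|v_0\|_s+1$ at each restart, so one value of $\tau$ works throughout. After finitely many steps we reach $T$, and (S1) gives the solution bound. The intervals overlap, so time weights matter only at the original time $0$.

It remains to check (S1) and (S2), and to express $J$ through stable quantities.

## 4. Reading the resonant products

This section converts the hypotheses involving $\circ$ into statements about ordinary products. Throughout, $\lambda=2^{-j}$.

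We use the multiplier bound [KP, Theorem 3.1]. For $\mathsf m\in C_c^\infty(\mathbb R)$ and every $N$, the kernel of $\mathsf m(\lambda^2L)$ on the torus is $O(\lambda^{-d}(1+|x-y|/\lambda)^{-N})$, uniformly under (3.1). Its integral is $\mathsf m(0)$. Factoring out $P_{\lambda^2}$ on either side shows that one derivative in each variable costs $\lambda^{-1}$. Hence, for $0<|\alpha|<1$,
$$\|L^n\Delta_jf\|_\infty+\lambda\|\nabla L^n\Delta_jf\|_\infty\lesssim\lambda^{\alpha-2n}\|f\|_\alpha . \tag{4.1}$$
The same holds for $S_j$, except that for $\alpha>0$ the undifferentiated bound concerns $S_jf-f$.

Say that a multilinear expression *converges crudely* if its versions for $\varepsilon$ and $0$ differ by $O(\varepsilon^\theta\lambda^{-N})$ in operator norm, for some $\theta>0$ and $N$.

**Lemma 6.** *The kernel of $\mathsf m(\lambda^2L)$ converges crudely in the supremum norm. For $\alpha,\beta\in(-1,1)$, the operator converges crudely from $C^\alpha$ to $C^\beta$. Its flux $a\nabla\mathsf m(\lambda^2L)$ converges crudely from $C^\alpha$ to $C^{-\kappa}$.*

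*Proof.* Write $\mathsf m(\lambda^2L)=P\,\mathsf n(P)\,P$, with $P=P_{\lambda^2}$ and $\mathsf n(y)=y^{-2}\mathsf m(\log y)\in C_c^\infty(0,\infty)$. On $L^2$, Duhamel's formula gives $\|e^{ikP}-e^{ik\bar P}\|\le|k|\,\|P-\bar P\|$. Fourier inversion therefore gives $\|\mathsf n(P)-\mathsf n(\bar P)\|\lesssim\|P-\bar P\|$.

Now (3.2) proves the first claim, using the outer factors to map $L^1\to L^2$ and $L^2\to L^\infty$. Interpolation with the derivative bounds proves the second. For the third, factor out $P$ and use Proposition 5(c). ∎

**Summation rule.** Suppose multilinear terms $h_j$ converge crudely in $C^{-2}$ and satisfy $\|h_j\|_\beta\lesssim\lambda^c$ for some $c>0$. Then $\sum_jh_j$ is stable in $C^{\beta'}$ for every $\beta'<\beta$. Indeed, $\sum_j\min(\lambda^c,\varepsilon^\theta\lambda^{-N})$ is bounded by a positive power of $\varepsilon$, and we interpolate.

Each summand below is built from blocks and Hölder functions, with at most one flux of a block and at most one divergence. It converges crudely by Lemmas 4 and 6. **So only uniform bounds need checking.**

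Say that $h_j$ has *order* $\gamma\in(\kappa-1,0)$ if
$$\Big|\int h_j\varphi\Big|\lesssim\lambda^\gamma\min(1,\lambda/\ell)$$
for spatial test functions $\varphi$ at scale $\ell$. By the summation rule, $\sum h_j$ is then stable in $C^{\gamma-\kappa}$. There are two sources of such terms:

- $h_j=\operatorname{div}V_j$, where $|h_j|+\lambda^{-1}|V_j|\lesssim\lambda^\gamma$;
- $h_j=f_j\,\Delta_jh$, where $f_j$ is in the range of $S_j$ and $\|f_j\|_\infty\|\Delta_jh\|_\infty\lesssim\lambda^\gamma$.

The first follows by integration by parts. For the second, take $j\ge0$. Let $k$ be the kernel of a multiplier equal to $1$ where $\lambda\sqrt{-L}\in[\frac34,2]$ and to $0$ where $\lambda\sqrt{-L}\le\frac12$. It fixes $\Delta_jh$ and annihilates $f_j$, so
$$\int f_j\,\Delta_jh\,\varphi=\iint\Delta_jh(y')\,k(y',y)\,f_j(y)\,\big(\varphi(y)-\varphi(y')\big)\,dy\,dy'. \tag{4.2}$$
The increment of $\varphi$ supplies the factor $\lambda/\ell$.

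In the next lemma, the expressions are defined for rough inputs by the series in the proof. Part (c) is a form of paralinearisation, as in [GIP].

**Lemma 7.**

*(a) Let $0<\alpha<-\beta<1-\kappa$. Then $N(f,h)=fh-f\circ h$ is stable from $C^\alpha\times C^\beta$ to $C^{\beta-\kappa}$. Moreover,*
$$\ell^{\kappa-\alpha-\beta}\int\big(N(f,h)-f(x)h\big)\varphi$$
*is stable, uniformly over spatial test functions $\varphi$ at $(x,\ell)$.*

*(b) $\Gamma(f,f)+f\circ Lf$ is stable from $C^{1-3\kappa}$ to $C^{-7\kappa}$.*

*(c) Put $\Theta(x,y)=\sigma(y)-\sigma(x)-\sum_kb_k(x)(f_k(y)-f_k(x))$. Suppose $\sigma,b_k,f_k$ and $\Theta/|x-y|^\nu$ are stable in the supremum norm. Let $h\in C^\beta$ with $-1<\beta<0$, or let $h=m+LM$ with $m\in\mathbb R$, $M\in C^{\beta+2}$ and $-2<\beta<-1$. If $\nu+\beta>0$, then $\sigma\circ h-\sum_kb_k(f_k\circ h)$ is stable in the supremum norm.*

*Proof.* (a) We have $N(f,h)=\sum_j(S_jf\,\Delta_jh+S_jh\,\Delta_jf)$. The terms have orders $\beta$ and $\alpha+\beta$, which proves the first claim.

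Subtracting $f(x)h$ replaces $S_jf$ by $S_jf-f(x)$. This function is $O((\lambda+|y-x|)^\alpha)$ at $y$, and (4.2) still applies to it. The integral is therefore bounded by a multiple of
$$\sum_j\lambda^\beta(\lambda+\ell)^\alpha\min(1,\lambda/\ell)\lesssim\ell^{\alpha+\beta}.$$
By the first claim, it changes by $O(\varepsilon^\theta\ell^{\beta-\kappa})$ when $\varepsilon$ is replaced by $0$. Take a geometric mean.

(b) With $f_j=\Delta_jf$, the expression equals
$$\sum_{|i-j|\le1}\operatorname{div}(f_i\,a\nabla f_j)+2\sum_j\operatorname{div}(f_j\,a\nabla S_jf)-2\sum_jf_j\,LS_jf .$$
All terms have order $-6\kappa$, by (4.1).

(c) The expression equals
$$\Big(\sigma-\sum_kb_kf_k\Big)S_2h+\sum_{|i-j|\le1}\Delta_jh(x)\int\Delta_i(x,y)\Theta(x,y)\,dy .$$
The summands are bilinear in $\Theta$ and $h$, or in $\Theta$ and $(m,M)$. They are $O(\lambda^{\nu+\beta})$ and converge crudely in the supremum norm. ∎

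## 5. The generalised parabolic Anderson model

Let $\Psi$ be the flow of $g$, so that $\partial_X\Psi=g(\Psi)$ and $\Psi(0,v)=v$. Set
$$u=\Psi(X,v),\qquad\text{equivalently}\qquad v=\Psi(-X,u).$$
Composition with a smooth function is Lipschitz on bounded sets of Hölder spaces. This gives (S1), and it also transfers the $\mathcal C^s$ bound from $v$ to $u$.

We have $HX=\xi-m$, $\Psi_{XX}=gg'$, $\Psi_{Xv}=g'\Psi_v$ and $\Psi_v>0$. By (3.6), the term $g(u)\xi$ cancels and the equation becomes
$$\begin{aligned}\Psi_vHv={}&mg+gg'\big(\Gamma(X,X)-c_1\big)+g^2\big(F_\varepsilon\nabla X\cdot\nabla X-c_2\big)+2g'\Psi_v\Gamma(X,v)\\&+\Psi_{vv}\,a\nabla v\cdot\nabla v+\Psi_v^2\,F_\varepsilon\nabla v\cdot\nabla v+2g\Psi_v\,F_\varepsilon\nabla X\cdot\nabla v .\end{aligned}$$

Take $\alpha=-\eta$ and $\rho=-1$, and let $\mathcal N$ be the right side divided by $\Psi_v$. The coefficients are smooth functions of $(X,v)$, hence stable in $\mathcal C^{s-\kappa}$. By Young's product, (S2) follows if the remaining factors are stable in $\mathcal C^{-\eta,-1/2}$.

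**Terms without $v$.** Only $\Gamma(X,X)-c_1$ is not part of $\Upsilon$. It equals
$$(X\circ\xi-c_1)+\big(\Gamma(X,X)+X\circ LX\big)-mS_2X,$$
and Lemma 7(b) applies.

**The term $\Gamma(X,v)$.** This is Proposition 5(c).

**Quadratic gradient terms.** Let $\mathsf M$ be $a$ or $F_\varepsilon$. By (3.5) with $\theta=\frac14$, the function $\mathsf M\nabla v\cdot\nabla v$ is $O(r^{-2\eta})$ and equals
$$(\Phi^{\mathsf T}\mathsf M\Phi)\nabla\bar v\cdot\nabla\bar v+O(\varepsilon^{1/4}r^{-1/4-2\eta}).$$
The mean of $\Phi^{\mathsf T}\mathsf M\Phi$ is $\bar A$ or $F_0$, respectively. Use (2.1) and the Hölder bound on $\nabla\bar v$.

**The mixed term.** Write
$$F_\varepsilon\nabla X\cdot\nabla v=(\Phi^{\mathsf T}F_\varepsilon\nabla X)\cdot\nabla\bar v+(\varepsilon^{2\kappa}F_\varepsilon\nabla X)\cdot\varepsilon^{-2\kappa}w .$$
The first product is stable by (3.5). The second is absent when $\varepsilon=0$. To bound it, use the interior Schauder estimate [GT, Theorem 8.32]. Since $4\kappa\le\alpha_A$, its rescaled form is
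$$\ell^{4\kappa}[\nabla h]_{4\kappa}\lesssim\|\nabla h\|_\infty+\ell\|Lh\|_\infty\qquad(\ell\le\varepsilon).$$
This gives $\|\Phi\|_{4\kappa}\lesssim\varepsilon^{-4\kappa}$. Applying it to each $v^\lambda$ with $\ell=\min(\varepsilon,\lambda)$, and summing, gives $\|w(t)\|_{4\kappa}\lesssim(\varepsilon r)^{-4\kappa}r^{-\eta}$. Interpolate with $|w|\lesssim(\varepsilon/r)^{1/4}r^{-\eta}$ to get
$$\|\varepsilon^{-2\kappa}w(t)\|_{2\kappa}\lesssim\varepsilon^{1/10}r^{-1/4}.$$
So the second product is stable too, and (S2) holds.

Finally,
$$J=g(u)\,a\nabla X+\Psi_v\,a\nabla v .$$
The flux bound follows from Proposition 5(c) and Young's product. ∎

## 6. The Φ⁴₃ model

Put $E=e^{3Y}$, $U=E(u-X+W)$ and $\sigma=3EW$. With $\psi=u-X=U/E-W$, the equation reads
$$(H+1)(U/E)=-3\psi X_2-3\psi^2X-\psi^3-9c_2(X+\psi).$$
By (3.6), the product $UX_2$ cancels in the equation for $U$:
$$\begin{aligned}HU={}&-6\Gamma(Y,U)+\big(9(\Gamma(Y,Y)-c_2)-3Y-1\big)U-E(3\psi^2X+\psi^3)\\&+\sigma X_2-9c_2EX+3c_2\sigma .\end{aligned}$$

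The second line depends only on the data. We remove its roughest part with a time-averaged paraproduct, as in [GIP]. Set
$$Y_j=\Delta_jY,\qquad\sigma_j(t)=\lambda^{-2}\int_{t-\lambda^2}^tS_j\sigma(t'\vee0)\,dt',\qquad G=\sum_j\sigma_jY_j,\qquad v=U-G .$$
Then
$$Hv=-6\Gamma(Y,v)+\sum_{k=0}^3Z_k(v+G)^k, \tag{6.1}$$
where
$$Z_3=-E^{-2},\qquad Z_2=3E^{-1}(W-X),\qquad Z_0=E(W^3-3W^2X)+\Xi,$$
$$Z_1=9(\Gamma(Y,Y)-c_2)+6WX-3W^2-3Y-1,$$
$$\Xi=\sigma X_2-HG-6\Gamma(Y,G)-9c_2EX+3c_2\sigma .$$

For regular data, Duhamel's formula from time $-1$ and the bound $\|\Delta_jP_t\|_{L^\infty\to L^\infty}\lesssim\min(1,\lambda^2/t)$ give $Y_j=O(\lambda^{2-\kappa})$, with a non-uniform constant. This justifies the termwise calculations below and shows that $\nabla G$ and $HG$ are bounded.

**Lemma 8.** *The functions $Y$ and $G$ are stable in $\mathcal C^{1-3\kappa}$. The coefficients $Z_1,Z_2$ are stable in $\mathcal C^{-1/2-2\kappa}$, and $Z_0$ is stable in $\mathcal C^{-1+\eta/2}$.*

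*Proof.* **Step 1: $Y$ and $G$.** Duhamel's formula makes $Y$ a linear function of $(Y(0),m,M)$. By (3.1),
$$\|LP_tM\|_{1-2\kappa}\lesssim t^{\kappa/2-1}\|M\|_{1-\kappa}.$$
So $Y$ is bounded in $L^\infty C^{1-2\kappa}$. From (4.1) and $(H+1)Y_j=\Delta_jX_2$ we get
$$|Y_j|+\lambda|\nabla Y_j|+\lambda^2\big(|LY_j|+|\partial_tY_j|\big)\lesssim\lambda^{1-2\kappa}. \tag{6.2}$$
Each $Y_j$ converges crudely, by Lemma 6 and Proposition 5(a). Thus $Y=\sum Y_j$ is bounded in $\mathcal C^{1-2\kappa}$ and converges uniformly at a rate $\varepsilon^\theta$. By interpolation it is stable in $\mathcal C^{1-3\kappa}$.

It follows that $\sigma$ is stable in $\mathcal C^\eta$. Also
$$|\sigma_j-\sigma|+\lambda|\nabla\sigma_j|+\lambda^2\big(|L\sigma_j|+|\partial_t\sigma_j|\big)\lesssim\lambda^\eta . \tag{6.3}$$
From now on we regard the series as multilinear in $\sigma$ and $(Y(0),m,M)$. The term $\sigma_jY_j$ and its first derivatives obey the same bounds as those of $Y_j$. So the same argument applies to $G$.

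**Step 2: $\Gamma(Y,Y)-c_2$.** Since $X_2=(H+1)Y$,
$$\Gamma(Y,Y)-c_2=(Y\circ X_2-c_2)+\big(\Gamma(Y,Y)+Y\circ LY\big)-(\tfrac12\partial_t+1)(Y\circ Y).$$
By (6.2), the terms of $Y\circ Y$ are $O(\lambda^{2-4\kappa})$, with time derivatives $O(\lambda^{-4\kappa})$. Hence $Y\circ Y$ is stable in $C_t^{1-3\kappa}L^\infty$, and its time derivative is stable in $\mathcal C^{-6\kappa}$. By Lemma 7(b), $\Gamma(Y,Y)-c_2$ is stable in $\mathcal C^{-7\kappa}$.

**Step 3: $WX$ and $W^2X$.** By Lemma 7(c) with $\Theta=(W(y)-W(x))^2$ and $\nu=\frac34$, the difference $W^2\circ X-2W(W\circ X)$ is stable in the supremum norm. Lemma 7(a) then shows that $WX$ and $W^2X$ are stable in $L^\infty C^{-1/2-2\kappa}$.

**Step 4: $\Xi$.** We have the identity
$$\begin{aligned}\Xi={}&3E(W\circ X_2-3c_2X)+3\sigma(Y\circ X_2-c_2)-6\sigma(\Gamma(Y,Y)-c_2)\\&+G+\Xi_1+\Xi_2-6\Xi_3,\end{aligned}$$
where
$$\begin{aligned}\Xi_1&=\sigma\circ X_2-3E(W\circ X_2)-3\sigma(Y\circ X_2),\\ \Xi_2&=\sigma X_2-\sigma\circ X_2-(H+1)G,\\ \Xi_3&=\Gamma(Y,G)-\sigma\Gamma(Y,Y).\end{aligned}$$
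The first line of $\Xi$ consists of Young products of stable factors.

The term $\Xi_1$ is covered by Lemma 7(c) with $\nu=\frac54$. Indeed, with $\delta$ denoting the increment from $x$ to $y$,
$$\Theta=3\,\delta E\,\delta W+3W(x)\big(\delta E-3E(x)\,\delta Y\big).$$

For $\Xi_2$, use the product rule and $\Gamma(\sigma_j,Y_j)=\operatorname{div}(Y_j\,a\nabla\sigma_j)-Y_jL\sigma_j$. They give
$$\Xi_2=\sum_j\Big[S_jX_2\,\Delta_j\sigma+(S_j\sigma-\sigma_j)\Delta_jX_2-Y_j(\partial_t+L)\sigma_j+2\operatorname{div}(Y_j\,a\nabla\sigma_j)\Big].$$
Every term has order $\eta-1-2\kappa$, by (4.1), (6.2) and (6.3). So $\Xi_2$ is stable in $L^\infty C^{-1+\eta/2}$.

Finally,
$$\Xi_3=\sum_j\big[Y_j\,\Gamma(\sigma_j,Y)+(\sigma_j-\sigma)\,\Gamma(Y_j,Y)\big].$$
At each time, Lemma 4 and interpolation give
$$\|\Gamma(h,Y)\|_{-4\kappa}\lesssim\|\nabla h\|_\infty+\|Lh\|_{-1+4\kappa}\lesssim\lambda^{-4\kappa}\big(\|\nabla h\|_\infty+\lambda\|Lh\|_\infty\big).$$
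This is $O(\lambda^{\eta-1-4\kappa})$ for $h=\sigma_j$ and $O(\lambda^{-6\kappa})$ for $h=Y_j$. Moreover, $\|Y_j\|_{5\kappa}\lesssim\lambda^{1-7\kappa}$ and $\|\sigma_j-\sigma\|_{5\kappa}\lesssim\lambda^{\eta-5\kappa}$. Each summand is therefore $O(\lambda^{\eta-11\kappa})$ in $C^{-4\kappa}$, and the summation rule applies. ∎

Lemma 8 gives (S1). For (S2), take $\alpha=-1+\eta/2$ and $\rho=-\frac74$, and let $\mathcal N$ be the right side of (6.1). By Proposition 5, $v+G$ is stable in $\mathcal C^{3/4,s-\kappa}$ and $\Gamma(Y,v)$ is stable in $\mathcal C^{-4\kappa,s-1-5\kappa}$. By Young's product, every term of (6.1) is stable in $\mathcal C^{\alpha,-3/2-4\eta}$. This proves (S2).

For the flux, write
$$J=E^{-1}\Big(a\nabla v+(\sigma-3U)\,a\nabla Y+\sum_j\big[Y_j\,a\nabla\sigma_j+(\sigma_j-\sigma)\,a\nabla Y_j\big]\Big).$$
The first term is covered by Proposition 5(c). In the second, $r(\sigma-3U)$ is stable in $L^\infty C^\eta$, and $\bar A\nabla Y_0$ is bounded in $L^\infty C^{-3\kappa}$. The difference of the second terms is thus $O(r^{-1}(\mathsf d+\mathsf d'))$ in $C^{-\eta}$. The summands in the third term are $O(\lambda^{\eta-2\kappa})$, so their sum is stable in $L^\infty C^{-\kappa}$. This proves the flux bound. ∎

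## 7. The KPZ equation

Set $v=u-X_1-X_2-2X_3$, $p=Dv$ and $q=p+2Z$. Note that $q=J$. Write $[KB]=KB-\tilde c$ and $[ZB]=ZB-\tilde c\,DX_2-c_2$. Expanding the square gives
$$Hv=2(pB-2\tilde cq)+4[ZB]+\big(\mu(DX_2)^2-c_3\big)+2q\,\mu DX_2+\mu q^2. \tag{7.1}$$

By (2.1), $\mu$ and $1/a$ are stable in $C^{-\kappa}$, since $\int1/A=1/\bar A$. We have $\partial_xX_3=Z/a$ and $\partial_xY=K/a$. So the mean-free parts of $X_3$ and $Y$ are stable in $L^\infty C^{1-\kappa}$. This gives (S1).

Put $\beta=-\frac12-3\kappa$, so that $B$ is stable in $\mathcal C^\beta$. Normalise $Y(0)$ to have mean zero. Proposition 5(d), with exponents $(1-\eta,\beta,-1)$, shows that $K$ is stable in $\mathcal C^{1/2-4\kappa,-2\eta}$.

We say that a bound holds *stably* if the quantity bounded is stable in the norm given by the best constant.

**Step 1: the data.** For $\lambda\le r$, we have stably
$$\big|[KB]-K(z)B\big|_{z,\lambda}\lesssim r^{-3/5}(\lambda/r)^{-9\kappa},\qquad\big|[ZB]-Z(z)B\big|_{z,\lambda}\lesssim\lambda^{\beta+\eta}. \tag{7.2}$$

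To prove this, let $z=(t,x)$. At time $t'$ write
$$[KB]-K(z)B=(K\circ B-\tilde c)+\big(N(K,B)-K(t',x)B\big)+\big(K(t',x)-K(z)\big)B .$$
Let $\psi$ be a $2\kappa$-Hölder path of linear functionals on $C^{-1/2-\kappa}$. Young's integral inequality [FH, Chapter 4] gives
$$\Big|\int_{t-\lambda^2}^t\langle\psi,B\rangle\,dt'\Big|\lesssim\lambda^{2-2\kappa}\big(\sup\|\psi\|+\lambda^{4\kappa}[\psi]_{2\kappa}\big)\|B\|_{C_t^{-\kappa}C^{-1/2-\kappa}}.$$
Thus pairing with a test function at $(z,\lambda)$ costs a factor $\lambda^{-2\kappa}$ beyond the fixed-time bound.

Using Lemma 7(a) for the middle term, the three terms are stably bounded by
$$\lambda^{-3\kappa},\qquad\lambda^{-9\kappa},\qquad r^{-2\eta}(\lambda/r)^{1/2-4\kappa}\lambda^\beta .$$
For $Z$, the corresponding bounds are $\lambda^{-3\kappa}$, $\lambda^{-5\eta-4\kappa}$ and $\lambda^{4\eta+\beta}$. This proves (7.2).

**Step 2: the unknown.** Take $\alpha=\beta$ and $\rho=-\frac54$. The unknown $\mathsf x$ consists of $q\in\mathcal C^{\eta,-1/2-2\eta}$, of $f\in\mathcal C^{\beta,\rho}$, and of the family $f_z=f-2q(z)B$. The family is normed by the best constant in
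$$|f_z|_{z,\lambda}\lesssim r^\rho(\lambda/r)^{\beta+\eta}\qquad(\lambda\le r).$$
Given $\mathsf x$, put $p=D(P_tv(0)+If)$. We claim that, stably for $z'\in\bar Q(z,\ell)$ and $\ell\le r$,
$$\big|p(z')-p(z)-2q(z)(K(z')-K(z))\big|\lesssim r^{-3/5}(\ell/r)^{1+\beta+\eta-\kappa}. \tag{7.3}$$

Fix $z$. The left side is an increment of
$$p-2q(z)K=DP_t\big(v(0)-2q(z)Y(0)\big)+DIf_z .$$
By (3.3), the first term has increment $O(r^{-1/2-3\eta}\,\ell/r)$.

For the second, use $f_z=f_{z''}+2(q(z'')-q(z))B$. At all points $z''$ not later than $z$, and for $\lambda\le r_{z''}$, this gives stably
$$|f_z|_{z'',\lambda}\lesssim r_{z''}^\rho(\lambda/r_{z''})^\beta\min\Big(1,\frac{\lambda+|z''-z|}r\Big)^\eta ,$$
where $|z''-z|$ is the parabolic distance. In the derivation of (3.3), the Gaussian coefficients absorb the growth in this distance. On $\bar Q(z,\ell)$ we may therefore multiply $\omega_\lambda$ by $((\lambda+\ell)/r)^\eta$. As in Proposition 5(d), the increment of $DIf_z$ is at most a constant times
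$$\sum_\lambda\min(\lambda,\ell)\,\omega_\lambda\Big(\frac{\lambda+\ell}r\Big)^\eta\lesssim r^{\rho+1}(\ell/r)^{1+\beta+\eta}.$$
The last inequality uses $-1<\beta<-\eta$.

Both terms are linear in the stable inputs $v(0)$, $q(z)Y(0)$ and $f_z$. With these inputs fixed, replacing $\varepsilon$ by $0$ changes them by $O((\varepsilon/r)^\theta r^{-1/2-3\eta})$, by (3.5). A geometric mean proves (7.3).

**Step 3: the product.** Put $\Lambda_z=p(z)B+2q(z)([KB]-K(z)B)$. Then
$$\begin{aligned}\Lambda_{z'}-\Lambda_z={}&\big(p(z')-p(z)-2q(z)(K(z')-K(z))\big)B\\&+2\big(q(z')-q(z)\big)\big([KB]-K(z')B\big).\end{aligned}$$
By (7.2) and (7.3), Lemma 3 applies with $\gamma=\eta-9\kappa$ and weight $r^{-6/5}$. Hence, stably,
$$|\mathcal R\Lambda-p(z)B|_{z,\lambda}\lesssim r^{-6/5}(\lambda/r)^{-9\kappa}. \tag{7.4}$$

For regular data $\mathcal R\Lambda=pB-2\tilde cq$. This follows from the uniqueness argument in Lemma 3, because
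$$\Lambda_z-(pB-2\tilde cq)=(p(z)-p)B+2q(z)(K-K(z))B+2\tilde c\,(q-q(z))$$
is $O(\lambda^\eta)$ on $Q(z,\lambda)$, locally uniformly in $z$.

**Step 4: the fixed point map.** Let $q^{\rm new}=p+2Z$. Let $f^{\rm new}$ be the right side of (7.1), with $\mathcal R\Lambda$ in place of $pB-2\tilde cq$. By Proposition 5(d), $q^{\rm new}$ is stable in $\mathcal C^{\eta,-1/2-\eta-\kappa}$. Moreover,
$$\begin{aligned}f^{\rm new}-2q^{\rm new}(z)B={}&2\big(\mathcal R\Lambda-p(z)B\big)+4\big([ZB]-Z(z)B\big)\\&+\big(\mu(DX_2)^2-c_3\big)+2q\,\mu DX_2+\mu q^2 .\end{aligned}$$
By (7.2), (7.4) and Young's product, this is stably $O(r^{-6/5}(\lambda/r)^{\beta+\eta})$ at $(z,\lambda)$. In particular $f^{\rm new}$ is stable in $\mathcal C^{\beta,-6/5}$.

Every weight has improved by more than $2\kappa$, so (S2) holds. Since $J=q$ is a component of the stable fixed point, the flux bound follows, even in the supremum norm.

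This completes the proof of Theorem 1. ∎
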